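# Equilibrium frames and long-lived vortices in spin-orbit-coupled condensates with stationary lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a spin-orbit-coupled Bose-Einstein condensate with stationary lasers admits a rotating frame in which its Hamiltonian is static. The trap may depend on position and time in any smooth way, and the frame may be any regular unitary transformation of the atomic field, local or not. For planar Raman coupling no such frame exists. For non-Abelian coupling one exists if and only if the coupling is isotropic, the interactions conserve the normal spin component, and the trap rotates about an axis drifting with the velocity of the Dirac point. In all other cases a rotating anisotropic harmonic trap leaves the particle number as the only local conserved quantity of the Gross-Pitaevskii equation. The Raman obstruction can nevertheless be evaded asymptotically by stirring along ellipses of axis ratio $\sqrt{m/m^*}$. In traps of quartic or steeper growth, we prove that this protocol has an almost conserved energy and that its vortex ground states survive for times growing as a power of the recoil momentum.

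## I. INTRODUCTION

Laser dressing couples the momentum of a cold atom to a pseudospin. Examples are the Raman "M-scheme" [1] and the tripod [2] and 4-level [3] proposals. The lasers also single out directions in the laboratory. This interferes with the usual route to vortices, which relies on the Hamiltonian being static in the frame of a rotating trap [4].

The difficulty was identified by Radić, Sedrakyan, Spielman and Galitski [5]. For each of the three schemes they applied a natural rotating-frame transformation and found a residual time dependence, except for pure Rashba coupling. They noted that interactions usually spoil even this exception, apart from special cases that they did not list. They argued that rotating the trap alone leads to heating, and proposed to rotate the lasers or to add a detuning gradient instead.

This picture has been adopted in later work [6,7], and the detuning-gradient method has been developed within spinor hydrodynamics [8,9]. Rotating states with fixed lasers have been computed for pure Rashba coupling [10]. Two questions remain, to our knowledge, unanswered. The failure of one transformation does not exclude others, so it is not known exactly when a static frame exists. Nor is it known whether some other motion of the trap can sustain vortices in the M-scheme.

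We answer the first question with necessary and sufficient conditions that include the interactions and cover arbitrary traps. They prove the time dependence asserted in Ref. [5], and they reveal a tripod protocol absent from it. We answer the second by constructing a stirring protocol that needs neither moving lasers nor a detuning gradient, and by bounding its energy drift.

Several tools are borrowed. Our restriction on conserved quantities adapts the resonance argument of Zakharov and Schulman [11], which goes back to Boltzmann's collision invariants. Reference [12] uses those invariants for classical gases in driven traps. Point symmetries have been classified for scalar nonlinear Schrödinger equations [13] and linear Pauli equations [14]. Here the point form is derived, using a disjoint-support argument in the spirit of Lamperti [15] and a theorem of Peetre [16]. The long-time estimate uses the idea of almost conservation laws [17] and the stability argument of Cazenave and Lions [18].

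Section II classifies static frames. Section III treats elliptical stirring. The longer proofs are in the appendices.

## II. STATIC FRAMES IN SYSTEMS WITH ENGINEERED SPIN-ORBIT COUPLING

### A. General reduction

We set $\hbar=m=1$, sum over repeated indices, and work in $d\ge2$ dimensions. The one-body Hamiltonian and the energy are

$$
h=\tfrac12p^2+A_jp_j+U(r,t),\qquad E=\langle\psi,h\psi\rangle+E_{\rm int},\qquad E_{\rm int}=\tfrac12\int(\psi\otimes\psi)^\dagger G\,(\psi\otimes\psi).\tag{1}
$$

The $A_j$ are constant Hermitian matrices, and $U(r,t)$ and $G(r,t)$ are smooth and Hermitian. The matrix $G$ vanishes on antisymmetric two-particle spin states. We assume that it is invertible on the symmetric ones, as it is when every channel is repulsive. The interaction of Ref. [5] has $G=\mathrm{diag}(g_1,g_{12},g_2)$ in the triplet basis. The Gross-Pitaevskii (GP) equation is

$$
i\partial_t\psi=h\psi+\Gamma(\psi),\qquad \Gamma=\delta E_{\rm int}/\delta\psi^*.\tag{2}
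$$

A *local charge* is a real functional $F=\int P$, where $P$ is a polynomial in $\psi$, $\psi^*$ and finitely many of their spatial derivatives, with coefficients smooth in $r$ and $t$. Its time derivative, computed from Eq. (2), must vanish on all test fields, meaning smooth fields of compact support. We ignore additive constants.

A *frame* is a family of unitary maps $\tilde\psi=\mathcal U(t)\psi$, together with a clock $d\tilde t=dt/\tau(t)$, $\tau>0$. The Hamiltonian in this frame, written in the old field, is

$$
\tau\,(E+\langle\psi,B\psi\rangle),\qquad B=i\,\mathcal U^\dagger\dot{\mathcal U}.
$$

The frame is *static* if this functional has no explicit time dependence when expressed through $\tilde\psi$. We assume only regularity: the transformed functional can be differentiated in time on test fields, and $B(t)f$ is smooth in $r$ and $t$ for each test field $f$. We do not assume that $\mathcal U$ is local.

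Linear maps of field operators preserve normal ordering. Our statements about frames therefore apply equally to the second-quantized Hamiltonian.

**Theorem 1.** *Every local charge, and the Hamiltonian of every static frame, has the form*

$$
F=\tau(t)E+\langle\psi,\,(\Lambda-\tfrac12\{\xi_j,p_j\})\,\psi\rangle,\tag{3}
$$

*with a real vector field $\xi(r,t)$ and a Hermitian matrix $\Lambda(r,t)$. Such an $F$ is conserved if and only if*

$$
\partial_i\xi_j+\partial_j\xi_i=\dot\tau\,\delta_{ij},\tag{4a}
$$

$$
\partial_j\Lambda+i[A_j,\Lambda]=\dot\xi_j+A_i\partial_i\xi_j-\dot\tau A_j,\tag{4b}
$$

$$
\partial_t(\tau U+\Lambda)+\xi\cdot\nabla U+\tfrac12\{A_j,\partial_j\Lambda\}+i[U,\Lambda]=0,\tag{4c}
$$

$$
\partial_t(\tau G)+\xi\cdot\nabla G-(\nabla\cdot\xi)G+i[G,\Lambda\otimes1+1\otimes\Lambda]=0.\tag{4d}
$$

The proof is in Appendix A. Equation (4a) gives

$$
\xi_j=\tfrac12\dot\tau\,r_j+w_{ji}r_i+b_j(t),\qquad w_{ji}=-w_{ij}.\tag{5}
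$$

Each solution with $\tau>0$ yields a static frame, obtained by moving with velocity $\xi/\tau$ and rotating the spinor with $\Lambda/\tau$. We call the frame *rotating* if $w\ne0$. In the plane we write $wr=\omega\,\hat z\times r$.

For pseudospin 1/2 put $A_j=\mathbf a_j\cdot\boldsymbol\sigma$, $U=V+\mathbf Z\cdot\boldsymbol\sigma$ and $\Lambda=\lambda+\boldsymbol\Lambda\cdot\boldsymbol\sigma$. The scalar part of Eq. (4b) is $\nabla\lambda=\dot\xi$, so $w$ is constant. The remaining parts of Eqs. (4b) and (4c) are

$$
\partial_j\boldsymbol\Lambda-2\mathbf a_j\times\boldsymbol\Lambda=w_{ji}\mathbf a_i-\tfrac12\dot\tau\,\mathbf a_j,\tag{6}
$$

$$
\partial_t(\tau\mathbf Z+\boldsymbol\Lambda)+\xi\cdot\nabla\mathbf Z+\dot\xi_j\mathbf a_j=2\,\mathbf Z\times\boldsymbol\Lambda,\tag{7}
$$

$$
\partial_t(\tau V+\lambda)+\xi\cdot\nabla V+\mathbf a_j\cdot\partial_j\boldsymbol\Lambda=0.\tag{8}
$$

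### B. M-scheme

Here $\mathbf a_x=k\,\mathbf e_3$, with recoil momentum $k\neq0$, and the other $\mathbf a_j$ vanish. The Zeeman field is $\mathbf Z=\frac12(\Omega,0,\delta)$. We allow a modulated Raman coupling $\Omega(t)\ne0$ and a detuning $\delta(r,t)$ that is affine in $r$.

**Theorem 2.** *In the planar M-scheme no trap $V(r,t)$ admits a rotating static frame. For constant $G$, a static frame exists if and only if $\Omega$ is constant and, for some path $R(t)$,*

$$
V=V_0(r-R)-\ddot R\cdot r+c(t),\qquad \delta=\delta_0(r-R)-2k\dot R_x.\tag{9}
$$

*Proof.* Consider any solution of Eqs. (4). By Eq. (6),

$$
\Lambda_1+i\Lambda_2=z(t)e^{2ikx},\qquad \partial_j\Lambda_3=k\,(w_{jx}-\tfrac12\dot\tau\,\delta_{jx}).
$$

The third component of Eq. (7) equates an affine function of $r$ with $\Omega\Lambda_2$. Since $\Lambda_2$ oscillates in $x$, this forces $z=0$. The second component then reads $\Omega\Lambda_3=0$. Hence

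$$
\boldsymbol\Lambda=0,\qquad\dot\tau=0,\qquad w_{jx}=0,\tag{10}
$$

and in the plane $\omega=0$.

For a frame we may set $\tau=1$ and $b=\dot R$. Equation (4d) holds for constant $G$. What remains of Eqs. (7) and (8) is

$$
\dot\Omega=0,\qquad(\partial_t+\dot R\cdot\nabla)\delta=-2k\ddot R_x,\qquad(\partial_t+\dot R\cdot\nabla)V=-\ddot b\cdot r-\dot\lambda_0,
$$

where $\lambda=\dot b\cdot r+\lambda_0(t)$. The general solution is Eq. (9). ∎

Equation (10) also holds in three dimensions. It leaves one admissible rotation axis, the recoil direction $x$. A trap rotating about that axis, with constant $\Omega$, $\delta$ and $G$, is indeed static in the ordinary rotating frame.

### C. Tripod and 4-level schemes

Now let $d=2$ and $\mathbf a_x\times\mathbf a_y\neq0$, with constant $\mathbf Z$ and $G$. We call the direction of $\mathbf a_x\times\mathbf a_y$ the normal axis. Define the Dirac point $u$ by requiring $u_j\mathbf a_j+\mathbf Z$ to be parallel to this axis. Let $\mathcal R_\varphi$ denote rotation by the angle $\varphi$.

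**Theorem 3.** *A static frame rotating at $\omega\ne0$ exists if and only if:*

1. *$\mathbf a_x$ and $\mathbf a_y$ are orthogonal and of equal length;*
2. *$G$ commutes with the total spin along the normal axis;*
3. *$V=V_0\big(\mathcal R_{-\omega t}(r-r_0-ut)\big)+c(t)$ for some $V_0$, $r_0$ and $c$.*

*Proof.* By a singular value decomposition, choose axes with $\mathbf a_x=\mu_1\mathbf e_1$, $\mathbf a_y=\mu_2\mathbf e_2$ and $\mu_{1,2}>0$. Apply $\partial_x-2\mathbf a_x\times$ to the $y$ equation in (6), apply $\partial_y-2\mathbf a_y\times$ to the $x$ equation, and subtract. The result is

$$
4(\mathbf a_x\times\mathbf a_y)\times\boldsymbol\Lambda=2\dot\tau\,\mathbf a_x\times\mathbf a_y.
$$

The two sides are orthogonal, so both vanish. Thus $\dot\tau=0$ and $\boldsymbol\Lambda=\Lambda_3\mathbf e_3$. Equation (6) becomes

$$
2\mu_1\Lambda_3=-\omega\mu_2,\qquad2\mu_2\Lambda_3=-\omega\mu_1.
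$$

Either $\omega=\Lambda_3=0$, or $\mu_1=\mu_2$ and $\Lambda_3=-\omega/2$. In both cases Eq. (7) reduces to

$$
\dot b=-\omega\,\hat z\times u.\tag{11}
$$

For $\omega\ne0$ we have obtained condition 1, and Eq. (4d) is condition 2. With $\tau=1$, Eq. (11) gives $\xi=u+\omega\hat z\times(r-r_0-ut)$. Equation (8) becomes $(\partial_t+\xi\cdot\nabla)V=-\dot\lambda_0(t)$, which is condition 3. All of Eqs. (4) have now been solved, so the conditions are also sufficient. ∎

The tripod coupling is $-v_0p_x\sigma_y-v_1p_y\sigma_z+\delta_0\sigma_z$. Condition 1 is $|v_0|=|v_1|$, and the normal axis is $\sigma_x$. For the interaction of Ref. [5], condition 2 is therefore $g_1=g_2=g_{12}$. That reference obtained a static one-body Hamiltonian for $\delta_0=0$. Theorem 3 shows that any $\delta_0$ is allowed, provided the rotation axis drifts along $y$ with velocity $\delta_0/v_1$.

In the 4-level scheme the normal axis is $\sigma_z$ and $u=0$. Condition 1 selects pure Rashba or pure Dresselhaus coupling. Condition 2 says that the projected interaction has the form $\mathrm{diag}(g_1,g_{12},g_2)$, with no relation among the three constants. This is the situation studied in Ref. [10].

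### D. Rotating harmonic trap

**Corollary.** *Let $V=\frac12r^TM(t)r$ be a confining anisotropic planar trap rotating at $\omega_r\ne0$, with all other parameters constant. In the M-scheme, every local charge is a multiple of the particle number $N$. The same holds for non-Abelian coupling, unless conditions 1 and 2 hold and $u=0$. In that case the charges are spanned by $N$ and $E-\omega_r\langle L_z+\sigma_3/2\rangle$, in the axes used above.*

*Proof.* We have seen that $\tau$ and $\boldsymbol\Lambda$ are constant. The quadratic and linear parts of Eq. (8) give $\omega=\tau\omega_r$ and $\ddot b+Mb=0$.

In the M-scheme $\omega=0$, so $\tau=0$, and Eq. (7) makes $b_x$ constant. Then $M_{xx}b_x+M_{xy}b_y=0$. Evaluating this at a zero of $M_{xy}(t)$ gives $b_x=0$. These zeros are isolated, so $b_y=0$ as well.

In the non-Abelian case Eq. (11) gives $\ddot b=0$. Hence $b=0$ and $\omega u=0$. Thus $\omega=\tau=0$ unless $u=0$ and conditions 1 and 2 hold.

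In every case the constant part of Eq. (8) gives $\dot\lambda_0=0$. ∎

Outside the exceptional case there is therefore no local energy, of any order in fields or gradients, from which to build a Gibbs state.

## III. VORTICES FROM ELLIPTICAL STIRRING

### A. The model

We return to the planar M-scheme, with $\delta=0$ and $\Omega>4E_L$, where $E_L=k^2/2$. This is the single-minimum regime, in which Ref. [5] found vortex lattices with rotating lasers. Lengths are measured in units of the trap length, so $k$ is the large parameter. We hold fixed

$$
\eta=\frac{4E_L}{\Omega}\in(0,1),\qquad\kappa=\sqrt{1-\eta},
$$

and define $\rho^2=x^2/\kappa^2+y^2$. The protocol is

$$
h=h_0+V(\rho)+W(r,t),\qquad h_0=\tfrac12p^2+kp_x\sigma_z+\tfrac12\Omega(\sigma_x+1),
$$

$$
W(r,t)=W_0\big(\mathcal R_{-\omega_rt}(x/\kappa,\,y)\big).\tag{12}
$$

The static trap $V\ge1$ is an even polynomial in $\rho$ of degree $\nu\ge4$. Harmonic-plus-quartic traps of this kind have been used for ordinary rotating condensates [19]. The stirrer $W_0$ is any real smooth function of compact support, and $\omega_r$ is arbitrary. Neither needs to be small.

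We normalize $\|\psi\|=1$. The couplings are positive, with $g_1+g_2$ and $g_{12}$ fixed and $g_1-g_2=O(1/k)$.

The stirrer is carried by the area-preserving flow $\Phi_t$ of the velocity field $\omega_r(-\kappa y,\,x/\kappa)$. The associated generator and energy are

$$
\tilde L=\kappa^{-1}xp_y-\kappa\,yp_x,\qquad\mathcal K=E-\omega_r\langle\psi,\tilde L\psi\rangle.\tag{13}
$$

### B. Qualitative discussion

Near its minimum the lower band is $\frac12(\kappa^2p_x^2+p_y^2)$, where $\kappa^2=m/m^*$ is the familiar inverse effective mass [8]. This dispersion is isotropic in the coordinates $(x/\kappa,y)$, and in those coordinates Eq. (12) is an ordinary rotation.

The low-energy theory is thus a scalar rotating condensate, with functional

$$
\mathcal K_0[f]=\int\Big[\tfrac12\kappa^2|\partial_xf|^2+\tfrac12|\partial_yf|^2+\big(V+W(r,0)\big)|f|^2+\tfrac12\bar g|f|^4-\omega_rf^*\tilde Lf\Big],\tag{14}
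$$

where $\bar g=(g_1+g_2+2g_{12})/4$. Its minimizers are the usual vortex states [4], compressed along $x$ by the factor $\kappa$. The effective magnetic field is uniform, in contrast to that of a detuning gradient. For $\Omega=10E_L$, a value used in Ref. [5], the required axis ratio is $\kappa\approx0.77$.

The ellipse is forced: for the scalar theory, Eq. (5) admits only rotations that are rigid in $(x/\kappa,y)$. By Theorem 2, however, $\mathcal K$ is not conserved in the full spinor theory. The issue is how quickly it drifts, since interactions can transfer energy to momenta where the band is not parabolic.

### C. Results

**Theorem 4.** *Fix $K_*$ and an exponent*

$$
0<\alpha<\alpha_*=\frac{2(\nu-2)}{3\nu-2}.
$$

*There are constants $C,c>0$, independent of $k$, such that for all sufficiently large $k$ every strong solution of the spinor GP equation with $\mathcal K(0)\le K_*$ satisfies*

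$$
|\mathcal K(t)-\mathcal K(0)|\le Ck^{-\alpha}(1+|t|)\qquad\text{for }|t|\le ck^\alpha.\tag{15}
$$

The exponent $\alpha_*$ equals $2/5$ for a quartic trap and tends to $2/3$ for steep traps. The constants depend on the initial state only through $K_*$, so the bound covers excited vortex configurations as well as ground states. The proof is in Appendix B.

Let $e_0$ be the minimum of $\mathcal K_0$ at unit norm, and let $\mathcal M$ be the set of minimizers.

**Theorem 5.** *As $k\to\infty$, the infimum of $\mathcal K$ tends to $e_0$. For any family of strong solutions with $\mathcal K(0)\to e_0$, and any $\alpha<\alpha_*$,*

$$
\sup_{|t|\le k^\alpha}\ \inf_{f\in\mathcal M}\ \left\|\psi(\Phi_t\,\cdot\,,t)-\frac{f}{\sqrt2}\begin{pmatrix}1\\-1\end{pmatrix}\right\|_{H^1}\longrightarrow0.\tag{16}
$$

Here $H^1$ is the $L^2$ norm of a field together with its gradient. Seen from the stirrer, both spin components stay close to a ground state of the ordinary rotating condensate, over a number of revolutions that diverges as a power of $k$. The proof is in Appendix C.

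## IV. CONCLUSION

Contact interactions force every static frame to be a motion of space combined with a local spinor rotation. This reduces the question raised in Ref. [5] to Eqs. (4), which we have solved for all three laser schemes. The planar M-scheme has no exact rotating frame. Nevertheless, a spin-independent potential moving along the correct ellipses sustains vortex states for parametrically long times.

These results have definite limits. The absence of local charges does not by itself give a heating rate. Theorems 4 and 5 are mean-field statements about the persistence of states, and do not describe vortex nucleation. They do not cover purely harmonic traps or the two-minimum regime. We have not evaluated their constants, so they give no numerical lifetime at the value $k=8.42$ used in Ref. [5].

## APPENDIX A: PROOF OF THEOREM 1

**Symbols.** Split a local functional into parts $F_{mn}$ with $m$ factors $\psi$ and $n$ factors $\psi^*$. Polarize $F_{mn}$ into a multilinear form, symmetric in each group of arguments. Integrate by parts until a chosen argument carries no derivatives. This representation is unique, and we call its largest total number of derivatives the *order*.

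In the top-order terms, replace $\nabla$ by $ip_a$ on the $a$-th factor $\psi$ and by $-iq_b$ on the $b$-th factor $\psi^*$. This gives the *symbol*, a tensor-valued polynomial on the subspace $\sum p_a=\sum q_b$. It does not depend on the chosen argument, because derivatives falling on coefficients lower the order.

Write $\dot F=D_0F+D_1F$. Here $D_0$ contains the explicit time derivative and the linear evolution. The term $D_1$ comes from $\Gamma$. It raises $(m,n)$ by $(1,1)$ and does not raise the order. Conservation means

$$
D_0F_{mn}+D_1F_{m-1,n-1}=0,\tag{A1}
$$

where terms with a negative index are zero.

At top order, $D_0$ multiplies the symbol by $-i\Delta/2$, where $\Delta=\sum p_a^2-\sum q_b^2$. On the momentum-conserving subspace, $\Delta$ is a nonzero polynomial whenever $\max(m,n)\ge2$. A product of nonzero polynomials is nonzero, which proves:

(L) *If $\max(m,n)\ge2$ and $F_{mn}\neq0$, then $D_0F_{mn}$ has order at least two, and its symbol is divisible by $\Delta$.*

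We also need a pointwise fact about spinors:

(S) *If $f^\dagger\Gamma(v)=0$ for all spinors $v$, then $f=0$.*

Indeed, polarizing $(f\otimes v)^\dagger G(v\otimes v)=0$ gives $G(f\otimes v)=0$ for all $v$. Now take $v=f$ and use invertibility.

**Terms with $m\ne n$.** For fixed $m-n\neq0$, the lowest nonzero term is annihilated by $D_0$. By (L) it is linear, so it equals $\langle f,\psi\rangle$ or its conjugate. Its image under $D_1$ has order zero and is nonzero by (S). By (L) again, this image cannot be cancelled in Eq. (A1). Hence all terms with $m\ne n$ vanish.

**The quadratic term.** Let $F_{11}=\langle\psi,K\psi\rangle$ have order $\ell\ge1$, with matrix symbol $\theta(p)$ at a given $r$ and $t$. We have

$$
D_1F_{11}=i\langle\Gamma,K\psi\rangle-i\langle\psi,K\Gamma\rangle.
$$

Its order-$\ell$ symbol is proportional to

$$
G\,[\theta(p_1)\otimes1+1\otimes\theta(p_2)]-[\theta(q_1)\otimes1+1\otimes\theta(q_2)]\,G.\tag{A2}
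$$

By Eq. (A1) and (L), this vanishes whenever $p_1+p_2=q_1+q_2$ and $\Delta=0$.

First take $p_1=q_1=p$ and $p_2=q_2=0$, and project from the left onto antisymmetric spin states. The range of $G$ contains every $v\otimes v$, so $\theta(p)v\otimes v$ is symmetric for every $v$. Every spinor is then an eigenvector of $\theta(p)$, and $\theta$ is scalar.

Next take $q_2=0$ and $p_1\perp p_2$. This gives $\theta(p_1+p_2)=\theta(p_1)+\theta(p_2)$. For orthonormal vectors $e,e'$ it follows that

$$
\theta(e+se')=\theta(e)+s^\ell\theta(e').
$$

If $\ell\ge2$, differentiation at $s=0$ shows that $\theta$ is constant on the unit sphere. Setting $s=1$ then gives $2^{\ell/2}=2$ unless $\theta=0$.

Therefore $\ell\le2$, and the second-order part of $K$ is $\frac12\tau(r,t)p^2$, possibly with $\tau=0$. The third-order part of $\partial_tK+i[h,K]=0$ gives $\nabla\tau=0$.

**Higher terms.** Put $F'=F-\tau E$. Its quadratic part has order at most one, and $\dot F'=-\partial_t(\tau E)$. Consequently

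$$
D_0F'_{22}=-D_1F'_{11}-\partial_t(\tau E_{\rm int})
$$

has order at most one. By (L), $F'_{22}=0$. Induction using (L) gives $F'_{mm}=0$ for all $m\ge2$.

The displayed equation now says that $D_1F'_{11}$ has order zero. Expression (A2) for the first-order symbol of $F'_{11}$ must therefore vanish, so that symbol is scalar. This proves Eq. (3) for local charges.

**The conditions (4).** For $K=\tau h+\Lambda-\frac12\{\xi_j,p_j\}$, the exact Weyl symbol of $\partial_tK+i[h,K]$ is

$$
\begin{aligned}
&\dot\tau h+\tau\partial_tU+\partial_t\Lambda-\dot\xi_jp_j-(p_i+A_i)(\partial_i\xi_j)p_j+\xi\cdot\nabla U\\
&\quad+p_j\big(\partial_j\Lambda+i[A_j,\Lambda]\big)+\tfrac12\{A_j,\partial_j\Lambda\}+i[U,\Lambda].
\end{aligned}
$$

Its terms of degree two, one and zero in $p$ give Eqs. (4a), (4b) and (4c). The quartic condition $\partial_t(\tau E_{\rm int})+D_1F'_{11}=0$ gives Eq. (4d) after one integration by parts.

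**Arbitrary frames.** In a static frame, $\tau E_{\rm int}[\mathcal U^\dagger\tilde\psi]$ is independent of $t$. Differentiating gives

$$
\partial_t(\tau E_{\rm int})[\psi]+2\tau\,\mathrm{Re}\,\langle\Gamma(\psi),iB\psi\rangle=0.\tag{A3}
$$

Insert $\psi=f+zg$, where $z\in\mathbb C$ and the test fields $f,g$ have disjoint supports. Then $\Gamma(\psi)=\Gamma(f)+|z|^2z\,\Gamma(g)$, and the terms of first order in $z$ give $\langle\Gamma(f),Bg\rangle=0$.

Concentrate $f$ near any point outside the support of $g$. By (S), $Bg$ vanishes at that point. Thus $B$ does not enlarge supports.

Peetre's theorem [16] states that a linear map from test functions to smooth functions that does not enlarge supports is a differential operator, with smooth coefficients and finite order on each bounded set. Suppose this order is $\ell\ge2$ on some such set at some time. By Eq. (A3), $D_1\langle\psi,B\psi\rangle$ has order zero. Expression (A2) then vanishes for all momentum-conserving arguments. The symbol of $B$ is therefore scalar and additive, hence linear, which is a contradiction.

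So $B$ has order at most one. Its coefficients are smooth in $t$, as one sees by applying $B$ to locally affine test fields. The Hamiltonian of the frame is thus a local functional. It is conserved because it is static, so the first part of the proof applies. ∎

## APPENDIX B: PROOF OF THEOREM 4

The notation $\lesssim$ and $\simeq$ hides constants independent of $k$. Unlabelled norms are $L^2$ norms.

**Energy norm.** Put $\psi_\pm=(\psi_\uparrow\pm\psi_\downarrow)/\sqrt2$. Then

$$
(h_0\psi)_-=\tfrac12p^2\psi_-+kp_x\psi_+,\qquad(h_0\psi)_+=(\tfrac12p^2+\Omega)\psi_++kp_x\psi_-.\tag{B1}
$$

Since $\Omega=2k^2/\eta$, completing the square gives

$$
\langle\psi,h_0\psi\rangle=\tfrac12\kappa^2\|p_x\psi_-\|^2+\tfrac12\|p_y\psi_-\|^2+\tfrac12\|\nabla\psi_+\|^2+\Omega\Big\|\psi_++\frac k\Omega p_x\psi_-\Big\|^2.\tag{B2}
$$

For the static operator $H=h_0+V$ it follows that

$$
\|\psi\|_H^2:=\langle\psi,H\psi\rangle\simeq\|\nabla\psi\|^2+k^2\|\psi_+\|^2+\|\sqrt V\psi\|^2.\tag{B3}
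$$

Set $\gamma=1-2/\nu$. Hölder's inequality gives

$$
\|\rho f\|\lesssim\|f\|^\gamma\,\|\sqrt Vf\|^{1-\gamma}.\tag{B4}
$$

Hence $|\langle\tilde L\rangle|\lesssim\|\psi\|_H^{2-\gamma}$ and $\mathcal K\ge\frac12\|\psi\|_H^2-C$.

A strong solution is continuous in time with values in the domain of $H$, and continuously differentiable in $L^2$. Such solutions exist globally for all data in that domain, by the Brezis-Gallouët argument [20]: the energy grows at most linearly, and a logarithmic Sobolev bound on $\|\psi\|_\infty^2$ prevents $\|H\psi\|$ from diverging.

We work on an interval where $\mathcal K\le K_*+1$, so that $\|\psi\|_H\lesssim1$.

**Low-energy part.** Let $\chi$ be the spectral projector onto $H\le Q^2$, with $Q\ge1$ to be chosen. Put $\phi=\chi\psi$ and $\zeta=\psi-\phi$. The field $\phi$ is a finite sum of smooth, rapidly decaying eigenfunctions. By the spectral theorem,

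$$
\|\phi\|_H+\|\zeta\|_H\lesssim1,\qquad\|\zeta\|\lesssim Q^{-1},\qquad\|H\phi\|\lesssim Q,\qquad\|H\phi\|_H\lesssim Q^2.\tag{B5}
$$

The double commutator $[\sqrt V,[\sqrt V,h_0]]=-|\nabla\sqrt V|^2$ does not involve $k$. It yields

$$
\|H\phi\|^2=\|h_0\phi\|^2+\|V\phi\|^2+2\langle\sqrt V\phi,h_0\sqrt V\phi\rangle-\big\||\nabla\sqrt V|\,\phi\big\|^2.
$$

The last term is bounded, because $|\nabla\sqrt V|^2\lesssim V$. Each of the other three terms on the right is nonnegative and hence $O(Q^2)$.

By Eq. (B2), $p^2+k^2P_+\lesssim h_0$, where $P_+$ projects onto $\psi_+$. Since $p^2$ commutes with $P_+$ and $h_0$, also $p^4+k^2p^2P_+\lesssim h_0^2$. Together these facts give

$$
\|p^2\phi\|+k\|\nabla\phi_+\|+\|\sqrt V\nabla\phi\|+k\|\sqrt V\phi_+\|\lesssim Q.\tag{B6}
$$

Equation (B4) applied to $\nabla\phi$, and Sobolev interpolation, now imply

$$
\|\tilde L\phi\|\lesssim Q^{1-\gamma},\qquad\|\phi\|_\infty\lesssim Q^s\quad\text{for any fixed }0<s<1.\tag{B7}
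$$

**Modified energy.** Define $\mathcal K_Q=E[\psi]-\omega_r\langle\phi,\tilde L\phi\rangle$. By Eqs. (B4) and (B5),

$$
|\mathcal K-\mathcal K_Q|\lesssim\|\rho\zeta\|\,(\|\nabla\psi\|+\|\nabla\phi\|)\lesssim Q^{-\gamma}.\tag{B8}
$$

Write $J(\psi)=W\psi+\Gamma(\psi)$, so that $i\dot\phi=H\phi+\chi J(\psi)$ and $\dot E=\langle\psi,\dot W\psi\rangle$. The protocol gives three identities:

$$
[V,\tilde L]=0,\qquad i\omega_r[W,\tilde L]=\dot W,\qquad\mathrm{Im}\,\langle\tilde L\phi,\Gamma(\phi)\rangle=0.
$$

The last holds because the flow generated by $\tilde L$ preserves area. Therefore

$$
\begin{aligned}
\dot{\mathcal K}_Q={}&\big[\langle\psi,\dot W\psi\rangle-\langle\phi,\dot W\phi\rangle\big]-\omega_r\langle\phi,i[h_0,\tilde L]\phi\rangle\\
&-2\omega_r\,\mathrm{Im}\,\langle\tilde L\phi,\ \chi J(\psi)-J(\phi)\rangle.
\end{aligned}\tag{B9}
$$

The first term is $O(Q^{-1})$, since $\dot W$ is bounded.

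**Torque from the lasers.** Direct calculation gives

$$
i[h_0,\tilde L]=\kappa^{-1}p_y(\eta p_x+k\sigma_z).
$$

The choice $\kappa^2=1-\eta$ enters here. By Eq. (B1),

$$
\eta p_x\phi_-+2k\phi_+=\frac\eta k\big[(H\phi)_+-(\tfrac12p^2+V)\phi_+\big].
$$

Hence

$$
\langle\phi,i[h_0,\tilde L]\phi\rangle=\frac\eta\kappa\,\mathrm{Re}\Big[\frac1k\big\langle p_y\phi_-,(H\phi)_+-(\tfrac12p^2+V)\phi_+\big\rangle+\langle p_y\phi_+,p_x\phi_+\rangle\Big].
$$

Equations (B3), (B5) and (B6) bound the four contributions:

$$
\begin{aligned}
|\langle p_y\phi_-,(H\phi)_+\rangle|&\lesssim k^{-1}\|H\phi\|_H\lesssim Q^2/k,\\
|\langle p_y\phi_-,p^2\phi_+\rangle|&\le\|p^2\phi\|\,\|\nabla\phi_+\|\lesssim Q^2/k,\\
|\langle p_y\phi_-,V\phi_+\rangle|&\le\|\sqrt V\nabla\phi\|\,\|\sqrt V\phi_+\|\lesssim Q^2/k,\\
|\langle p_y\phi_+,p_x\phi_+\rangle|&\lesssim Q^2/k^2.
\end{aligned}
$$

The second term of Eq. (B9) is thus $O(Q^2/k^2)$.

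**Transfer across the cutoff.** Write

$$
\chi J(\psi)-J(\phi)=\chi[J(\psi)-J(\phi)]-(1-\chi)J(\phi).
$$

The planar Gagliardo-Nirenberg inequality $\|\zeta\|_6^3\lesssim\|\zeta\|\,\|\nabla\zeta\|^2$ gives

$$
\|J(\psi)-J(\phi)\|\lesssim(1+\|\phi\|_\infty^2)\|\zeta\|+\|\zeta\|_6^3\lesssim Q^{2s-1}.
$$

The component $\Gamma(\phi)_+$ vanishes when $\phi_+=0$ and $g_1=g_2$. Hence

$$
|\Gamma(\phi)_+|\lesssim|\phi|^2\big(|\phi_+|+|\phi|/k\big).
$$

By Eq. (B3), $\|J(\phi)\|_H\lesssim1+\|\phi\|_\infty^2$, and so

$$
\|(1-\chi)J(\phi)\|\le Q^{-1}\|J(\phi)\|_H\lesssim Q^{2s-1}.
$$

With Eq. (B7), the last term of Eq. (B9) is $O(Q^{2s-\gamma})$.

**Choice of cutoff.** We have shown that

$$
|\dot{\mathcal K}_Q|\lesssim Q^2/k^2+Q^{2s-\gamma}.
$$

Take $Q=k^{2/(2+\gamma)}$. Then $Q^2/k^2=Q^{-\gamma}=k^{-\alpha_*}$. For sufficiently small $s$, integration and Eq. (B8) give the bound (15) as long as $\mathcal K\le K_*+1$.

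For small $c$ and large $k$, the right side of Eq. (15) is below $1/2$ throughout $|t|\le ck^\alpha$. By continuity, $\mathcal K$ cannot reach $K_*+1$ during that time. ∎

## APPENDIX C: PROOF OF THEOREM 5

**Compactness.** Let $\Sigma$ be the Hilbert space with squared norm

$$
\tfrac12\kappa^2\|\partial_xf\|^2+\tfrac12\|\partial_yf\|^2+\|\sqrt Vf\|^2.
$$

It embeds compactly in $L^2$ and $L^4$. By Eq. (B4), multiplication by $\rho$ is also compact from $\Sigma$ to $L^2$. Thus $\mathcal K_0$ is the squared $\Sigma$ norm plus weakly continuous terms, and it is coercive at bounded $\|f\|$.

Consider a sequence with $\|f_n\|\to1$ and $\limsup\mathcal K_0[f_n]\le e_0$. A subsequence converges weakly to a normalized $f$, which is a minimizer by lower semicontinuity. The $\Sigma$ norms must then converge, so the convergence is strong.

**Upper bound.** A minimizer $f$ is smooth and rapidly decaying, by elliptic regularity and confinement. Take $\psi_-=f$ and $\psi_+=-(k/\Omega)p_xf$, and normalize. Equation (B2) gives $\mathcal K\to e_0$. In particular, initial data satisfying the hypothesis exist.

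**Lower bound.** If $\mathcal K$ is bounded, Eq. (B3) gives $\|\psi_+\|\lesssim1/k$. Interpolation then gives $\|\psi_+\|_4\to0$ and $\|\rho\psi_+\|\to0$. The contributions of $\psi_+$ to the stirrer, interaction and rotation terms therefore vanish as $k\to\infty$.

The flow $\Phi_t$ preserves area, $V$, $\tilde L$ and the kinetic energy in Eq. (14), and $W(\Phi_tr,t)=W(r,0)$. By Eq. (B2), uniformly in $t$,

$$
\mathcal K[\psi,t]\ge\mathcal K_0[\psi_-\circ\Phi_t]+\tfrac12\|\nabla\psi_+\|^2-o(1).\tag{C1}
$$

Together with the upper bound, this proves $\inf\mathcal K\to e_0$.

**Stability.** Take any $k_n\to\infty$ and $|t_n|\le k_n^\alpha$. Theorem 4, applied with a positive exponent between $\alpha$ and $\alpha_*$, gives $\mathcal K(t_n)\to e_0$. By Eq. (C1) and compactness, a subsequence of $\psi_-(t_n)\circ\Phi_{t_n}$ converges in $\Sigma$ to an element of $\mathcal M$, while $\psi_+(t_n)\to0$ in $H^1$. Since the sequence was arbitrary, Eq. (16) follows. ∎
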